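\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The classification of independences]{The classification of independences\\ with several faces and several states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all positive associative universal products with any finite number of faces and of states, with no symmetry assumption. Such a product is determined by its mixed moments of order four. We find all values that these moments can take and realize each of them on a Hilbert space spanned by trees. For one face and one state this gives Muraki's five independences. For two faces it completes the list and shows that the four candidates left open by Gerhold and Var\v{s}o are positive. For one face and several states it shows that everything is built from the tensor product and Hasebe's indented product.
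\end{abstract}

\maketitle

\section{Introduction}

A notion of independence is a rule for computing mixed moments, and every such rule has its own cumulants. Arizmendi, Hasebe, Lehner and Vargas \cite{AHLV} worked out how classical, free, Boolean and monotone cumulants are related. These four families are singled out by a classification theorem, due to Speicher \cite{Sp} and to Ben Ghorbal and Sch\"urmann \cite{BS} in the symmetric case and to Muraki \cite{Mu03,Mu13} in general. For algebras carrying one state, the only further positive associative rule is the mirror image of the monotone one.

Many important notions of independence lie outside this theorem. Conditional freeness \cite{BLS} and conditionally monotone independence \cite{Ha11} use two states, and Hasebe's indented product \cite{Ha10} uses three. In Voiculescu's bi-freeness \cite{Vo} and Liu's free-Boolean independence \cite{Liu} each algebra has two distinguished subalgebras, called faces. Manzel and Sch\"urmann \cite{MS} gave axioms and a theory of cumulants covering any number of faces and states. This raises the problem of finding all independences in their sense.

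The closest earlier results concern one state. Gerhold, Hasebe and Ulrich \cite{GHU} classified the universal ways of lifting operators to the tensor product or the free product of Hilbert spaces, and discovered continuous families of two-faced independences. Gerhold and Var\v{s}o \cite{GV} obtained necessary conditions on \emph{symmetric} products. For two faces they reached a list of candidates, for four of which positivity remained open. We know of no complete classification for two or more faces, or for two or more states.

In this article we solve the problem in full. Let $F$ and $K$ be finite sets indexing the faces and the states. By an \emph{independence} we mean a positive associative universal product of $K$-tuples of functionals on algebras with faces indexed by $F$; the axioms are given in Section~\ref{sec:def}. The answer is expressed by the following data.

\begin{defi}\label{def:scheme}
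A \emph{scheme} consists, for each $k\in K$, of vectors $e_q^k,f_q^k$ $(q\in F)$ in a Hilbert space, an index $\eps_q(k)\in K$ for each nonzero $e_q^k$, and an index $\eta_q(k)\in K$ for each nonzero $f_q^k$. We call $(\eps_q(k),k)$ the \emph{bitype} of $e_q^k$ and $(k,\eta_q(k))$ the bitype of $f_q^k$. We require the following for every $k$.
\begin{enumerate}[(S1)]
\item Each vector has norm $0$ or $1$. Two nonzero vectors are either orthogonal, or proportional and of the same bitype. If $e_q^k$ and $f_q^k$ are nonzero and proportional, they are equal.
\item The spaces $L_q^k=\operatorname{span}(e_q^k,f_q^k)$ are pairwise equal or orthogonal. A maximal set of faces with the same nonzero space is called a \emph{class at $k$}.
\item If there are at least two classes at $k$, then $\ip{e_q^k}{e_r^k}=\ip{f_q^k}{f_r^k}$ for all $q,r$, and $\eps_q(k)=\eta_q(k)$ wherever these are defined.
\item Let $C$ be a class at $k$, and let $l\ne k$ be one of the indices $\eps_q(k),\eta_q(k)$ with $q\in C$. Then $(e_q^l,f_q^l)_{q\in C}$ and $(e_q^k,f_q^k)_{q\in C}$ have the same Gram matrix and the same indices.
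\end{enumerate}
Schemes with the same Gram matrices and indices are identified.
\end{defi}

\begin{thm}\label{main}
Independences are in bijection with schemes. More precisely:
\begin{enumerate}[\rm(1)]
\item Every independence has a unique scheme with the following property. Let $\Phi=\varphi_1\odot\varphi_2$, and let $a,a'\in A_1$ and $b,b'\in A_2$ lie in faces and be centred for all the functionals. Then
\begin{align*}
\Phi^k(baa'b')&=\ip{e_q^k}{e_r^k}\,\varphi_1^{\eps_q(k)}(aa')\,\varphi_2^k(bb') &&(a\in A_1^q,\ a'\in A_1^r),\\
\Phi^k(abb'a')&=\ip{f_q^k}{f_r^k}\,\varphi_1^{k}(aa')\,\varphi_2^{\eta_q(k)}(bb') &&(b\in A_2^q,\ b'\in A_2^r),\\
\Phi^k(bab'a')&=\ip{e_q^k}{f_r^k}\,\varphi_1^{k}(aa')\,\varphi_2^k(bb') &&(a\in A_1^q,\ b'\in A_2^r).
\end{align*}
\item Two independences with the same scheme are equal.
\item Every scheme is the scheme of an independence.
\end{enumerate}
\end{thm}

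The conditions are easy to solve. Fix $k$ and drop it from the notation. A face with $L_q=0$ is called \emph{Boolean}. By (S1) and (S2) there are two kinds of classes.
\begin{itemize}
\item A class of \emph{tensor kind} has $\dim L_q=1$. For a unit vector $b$ we have $(e_q,f_q)=(\gamma_qb,\delta_qb)$, where $\gamma_q,\delta_q\in\T\cup\{0\}$ are equal if both are nonzero. Its faces are of tensor, monotone or antimonotone type.
\item A class of \emph{free kind} has $\dim L_q=2$. For orthonormal $b,c$ and $\gamma_q,\delta_q\in\T$, each face is either \emph{left}, $(e_q,f_q)=(\gamma_qb,\delta_qc)$, or \emph{right}, $(e_q,f_q)=(\gamma_qc,\delta_qb)$. We name $b,c$ so that there is a left face.
\end{itemize}
Where defined, the indices $\eps_q,\eta_q$ are constant on a class. We call them the indices $\eps,\eta$ of the class, and call the class \emph{conditional} if one of them differs from $k$. A vector proportional both to some $e_q$ and to some $f_r$ has bitype $(k,k)$. Hence a conditional class of free kind has only left faces, and in a conditional class of tensor kind either all $e_q$ or all $f_q$ vanish. By (S3), a monotone or antimonotone face can occur only when there is a single class.

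For one face and one state the schemes are $(0,0)$, $(b,b)$, $(0,b)$, $(b,0)$ and $(b,c)$. These are Muraki's five independences. The next cases are as follows.

\begin{cor}\label{cor:oneface}
Suppose that there is one face. Then each $\Phi^k$ is either the tensor product of $\varphi_1^k$ and $\varphi_2^k$, or the conditionally free product of $(\varphi_1^k,\varphi_1^{\eps})$ and $(\varphi_2^k,\varphi_2^{\eta})$ for a pair $(\eps,\eta)$ in $K\cup\{0\}$, where $\varphi^0_i=0$. The only constraint is that those of $\eps,\eta$ which lie in $K$ follow the second rule with the same pair. In particular there are exactly $33$ independences with two states.
\end{cor}

The second rule is that of the indented product.

\begin{cor}\label{cor:twofaces}
The independences with two faces and one state form $13$ isolated points, $9$ circles and $2$ two-dimensional tori. The four candidates left open in \cite{GV} are the independences with two classes. In particular they are positive.
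\end{cor}

Finally we obtain cumulant formulas for all independences at once. Let $a_1,\dots,a_n$ lie in faces of one algebra. Following \cite{HS,MS}, cumulants $\kappa^l$ are defined recursively by
\begin{equation}\label{eq:mc}
\varphi^k(a_1\cdots a_n)=\sum_{(\pi,\lambda)}\frac{\alpha^k(\pi,\lambda)}{|\pi|!}\,\kappa_\pi .
\end{equation}
Here $\pi$ is a partition of $\{1,\dots,n\}$ in which each block carries an index $l\in K$ and contributes a factor $\kappa^l$ to $\kappa_\pi$, and $\lambda$ is a linear order on the blocks. The number $\alpha^k(\pi,\lambda)$ is the highest coefficient (Section~\ref{sec:merge}) of the word obtained by labelling the blocks in the order $\lambda$. A partition is \emph{irreducible} if no set $\{1,\dots,j\}$ with $0<j<n$ is a union of blocks.\begin{thm}\label{thm:cum}
For every independence, each $\alpha^k(\pi,\lambda)$ is zero or has modulus one, and the Boolean cumulants of $\varphi^k$ are
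\[
B^k_n(a_1,\dots,a_n)=\sum_{(\pi,\lambda),\ \pi\text{ irreducible}}\frac{\alpha^k(\pi,\lambda)}{|\pi|!}\,\kappa_\pi .
\]
\end{thm}

For one face and one state this contains the expansions of Boolean cumulants in classical and free cumulants \cite{Le,BN} and in monotone cumulants \cite{AHLV}.

The axioms and their first consequences are in Section~\ref{sec:def}. Section~\ref{sec:merge} contains the one identity that we extract from associativity. The three parts of Theorem~\ref{main} are proved in Sections~\ref{sec:three}, \ref{sec:unique} and \ref{sec:trees}, and the remaining statements in Section~\ref{sec:cons}.

\section{Definitions and preliminary results}\label{sec:def}

Algebras are complex and need not be unital, and $\sqcup$ is their free product. Inner products are antilinear in the first variable. A \emph{faced algebra} is a free product $A=\bigsqcup_{q\in F}A^q$, and homomorphisms are required to preserve faces. The faces of $A_1\sqcup A_2$ are $A_1^q\sqcup A_2^q$. A \emph{state} on a $*$-algebra is a linear functional whose unital extension to the unitization is positive.

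\begin{defi}
An \emph{independence} assigns to $K$-tuples $\varphi_i=(\varphi_i^k)_{k\in K}$ of linear functionals on faced algebras $A_i$, $i=1,2$, a $K$-tuple $\varphi_1\odot\varphi_2$ on $A_1\sqcup A_2$ such that:
\begin{enumerate}
\item[(U)] $(\varphi_1\circ h_1)\odot(\varphi_2\circ h_2)=(\varphi_1\odot\varphi_2)\circ(h_1\sqcup h_2)$ for all homomorphisms $h_1,h_2$;
\item[(R)] $\varphi_1\odot\varphi_2$ restricts to $\varphi_i$ on $A_i$;
\item[(A)] $\odot$ is associative;
\item[(P)] if the faces are $*$-algebras and all $\varphi_i^k$ are states, then all $(\varphi_1\odot\varphi_2)^k$ are states.
\end{enumerate}
\end{defi}

By (A) we can form the product $\Phi$ of a family $(\varphi_i)$ indexed by a finite totally ordered set of \emph{labels}. The \emph{mirror image} $(\varphi_1,\varphi_2)\mapsto\varphi_2\odot\varphi_1$ of an independence is an independence.

\begin{defi}
A \emph{word} is a finite sequence of letters $i_q$, where $i$ is a label and $q$ is a face. A \emph{partition} $\pi$ of a word is a partition of its positions into blocks with constant label, together with a \emph{type} $l(B)\in K$ for each block $B$. If $a_j\in A_i^q$ whenever the $j$th letter is $i_q$, we put
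\[
\varphi_\pi=\prod_{B\in\pi}\varphi_{i(B)}^{l(B)}\Big(\prod_{j\in B}a_j\Big),
\]
where $i(B)$ is the label of $B$ and the inner product is taken in increasing order of $j$.
\end{defi}

In an \emph{operator model} we have infinite-dimensional pre-Hilbert spaces $H_i^l$ with unit vectors $\Omega$. Every face of $A_i$ is a copy of the algebra of tuples $a=(a^l)_{l\in K}$ of adjointable operators on the $H_i^l$, and $\varphi_i^l(a_1\cdots a_n)=\ip{\Omega}{a_1^l\cdots a_n^l\Omega}$.

The next lemma is known \cite{BS,Mu13,MS}. We include a short proof.

\begin{lem}\label{lem:coeff}
There are unique constants $t^k(w,\pi)$ such that
\begin{equation}\label{eq:coeff}
\Phi^k(a_1\cdots a_n)=\sum_\pi t^k(w,\pi)\,\varphi_\pi
\end{equation}
whenever $a_1,\dots,a_n$ have the labels and faces of $w$. The monomials $\varphi_\pi$ are linearly independent as functions on operator models.
\end{lem}

\begin{proof}
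By (U) we may assume that the $a_j$ are free generators. The left side is then a function $g(m)$ of the values $m$ of the functionals on monomials. Fix $j$, replace $a_j$ by two generators $y,z$, and apply (U) to the substitutions $a_j\mapsto y$, $a_j\mapsto z$ and $a_j\mapsto y+z$. We obtain $g(m''')=g(m')+g(m'')$ whenever the three families agree on monomials without $a_j$ and $m'''=m'+m''$ on monomials containing $a_j$ once. There is no further constraint, since the values on monomials containing both $y$ and $z$ are at our disposal.

Thus $g$ does not depend on monomials with a repeated generator. Using also $a_j\mapsto\lambda a_j$, we see that $g$ is linear in the group of variables belonging to monomials which contain $a_j$. So $g$ is a polynomial and each of its terms contains each $a_j$ once. This is \eqref{eq:coeff}, except that the factors within a block may come in any order.

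Let $\pi$ be a partition with such ordered blocks. For a block $(j_1,\dots,j_r)$ of label $i$ and type $l$, choose new orthonormal vectors $v_1,\dots,v_{r-1}\perp\Omega$ in $H_i^l$ and put $v_0=v_r=\Omega$. Let $a_{j_s}$ be $|v_{s-1}\rangle\langle v_s|$ in component $l$ and zero in the other components. Then $\varphi_\sigma=1$ if the blocks of $\sigma$ are concatenations of blocks of $\pi$ with the same label and type, and $\varphi_\sigma=0$ otherwise. This triangularity gives linear independence.

Suppose that $j_{s+1}<j_s$ in some block. In the GNS space of $\Phi^k$, the vector $\xi=a_{j_s+1}\cdots a_n\Omega$ does not involve $v_s$, and $\|a_{j_s}\xi\|^2=\ip{\xi}{|v_s\rangle\langle v_s|\,\xi}$. By (U) this number does not change when $v_s$ is replaced by any other new unit vector. There are infinitely many mutually orthogonal projections of this form in the same face, so the number is zero. Hence $\Phi^k(a_1\cdots a_n)=0$. Concatenation preserves the presence of a wrongly ordered block, so by induction on the number of blocks all such partitions have coefficient zero.
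\end{proof}

\begin{lem}\label{lem:rules}
\begin{enumerate}[\rm(a)]
\item If two adjacent letters of $w$ are equal, then $t^k(w,\pi)=0$ unless they lie in the same block. In that case they can be fused into one letter without changing the coefficient.
\item The coefficient $t^k(w,\pi)$ does not depend on the faces of the first and last letters. It vanishes unless the blocks of these letters have type $k$.
\item If $w$ consists of two letters with different labels and both blocks have type $k$, then $t^k(w,\pi)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the uniqueness of coefficients, since faces are algebras. In an operator model, let $a$ and $a'$ lie in any two faces of $A_i$ and have the same component $k$. By (R), $\Phi^k((a-a')^*(a-a'))=0$. By the Cauchy--Schwarz inequality, $a$ and $a'$ are interchangeable at either end of a moment, which gives (b). Similarly $a=|\Omega\rangle\langle\Omega|$ satisfies $a\Omega=\Omega$ in the GNS space of $\Phi^k$, which gives (c).
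\end{proof}

By (a) and (b), an initial or final run of letters with the same label can be \emph{trimmed} to a single letter. We omit the faces of first and last letters from the notation.

\section{Merging and splitting labels}\label{sec:merge}

Suppose that a type is assigned to each label of $w$. The \emph{highest coefficient} $\alpha^k(w)$ is the coefficient in \eqref{eq:coeff} of the partition with one block for each label. For labels $s,s'$ which are consecutive among those of $w$, let $w|_{ss'}$ be the subword formed by their letters. Let $l$ be the type of its first letter, and let $w/ss'$ be the word in which $s$ and $s'$ are replaced by a single label of type $l$.

For symmetric products with one state, the case $\beta=0$ of the next lemma and the device of doubling a letter are due to Gerhold and Var\v{s}o \cite{GV}. The term $\beta$ will be essential here.

\begin{lem}\label{lem:merge}
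We have
\begin{equation}\label{eq:merge}
\alpha^k(w)=\alpha^l(w|_{ss'})\,\alpha^k(w/ss')+\beta,
\end{equation}
where $\beta$ does not change when the order of $s$ and $s'$ is reversed. Moreover $\beta=0$ if $s$ and $s'$ label two adjacent letters with the same face, or the first two letters, or the last two letters.
\end{lem}

\begin{proof}
Expand $\Phi^k$ with $\varphi_s\odot\varphi_{s'}$ as a single factor, and then expand this factor. The highest monomial arises in two ways. The letters of $s$ and $s'$ may form one block of the outer partition. Its type must be $l$ by Lemma~\ref{lem:rules}(b), and this gives the first term. Or they form two blocks, one for $s$ and one for $s'$. By (R) the contribution $\beta$ is then a coefficient of the outer product, which does not see the order of $s$ and $s'$. The last assertion follows from Lemma~\ref{lem:rules}(a),(b).
\end{proof}

When $\beta=0$ we refer to \eqref{eq:merge} as \emph{merging} $s$ and $s'$.

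Take an operator model with labels $1<2$ and unit vectors $v_i^l\perp\Omega$ in $H_i^l$. Let $c_{i,q}^l\in A_i^q$ be $|v_i^l\rangle\langle\Omega|$ in component $l$ and zero in the others. In the GNS space of $\Phi^k$ put
\begin{equation}\label{eq:ef}
e^k_{q,l}=c^l_{1,q}c^k_{2}\,\Omega,\qquad f^k_{q,l}=c^l_{2,q}c^k_{1}\,\Omega ,
\end{equation}
where the face of the second factor is irrelevant. These vectors have bitypes $(l,k)$ and $(k,l)$. By \eqref{eq:coeff}, vectors of different bitypes are orthogonal.

Consider words in which the labels $1,2$ have types $k_1,k_2$. Put $u(1_q)=e^k_{q,k_1}$ if $k_2=k$, put $u(2_q)=f^k_{q,k_2}$ if $k_1=k$, and put $u=0$ otherwise. For a letter $y$, let $\bar y$ denote a letter with the other label. After trimming, every word with two labels either has length two or has the form below.

\begin{lem}\label{lem:product}
For $r\ge2$,
\begin{equation}\label{eq:product}
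\alpha^k(\bar y_1y_1y_2\cdots y_r\bar y_r)=\prod_{j=1}^{r-1}\ip{u(y_j)}{u(y_{j+1})},
\end{equation}
and $\alpha^k(\bar yy\bar y)=\|u(y)\|^2\in\{0,1\}$.
\end{lem}

\begin{proof}
For $r=2$, expand the inner product by \eqref{eq:coeff}. All variables are centred, so only the highest coefficient contributes.

Let $r\geq 3$, let $w$ be the word in \eqref{eq:product}, and fix $1<j<r$. Let $s$ be the label of $y_j$ and $t$ the other label. Double the letter $y_j$. Give the label $s'$ to the occurrences of $s$ up to the first copy, and the label $s''$ to those from the second copy on. Both new labels have the type of $s$, and $s'$ lies between $s''$ and $t$ in the order. Call the new word $w'$.

Merging $s'$ and $s''$ gives $\alpha^k(w')=\alpha^k(w)$, by trimming and Lemma~\ref{lem:rules}(c). The first two letters of $w'$ have labels $s'$ and $t$. Merging these and trimming gives
\[
\alpha^k(w)=\alpha^k(\bar y_1y_1\cdots y_j\bar y_j)\;\alpha^k(\bar y_jy_j\cdots y_r\bar y_r).
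\]
The types are consistent here, since the first factor vanishes unless both the first letter and $t$ have type $k$. Induction proves \eqref{eq:product}. Finally, doubling and tripling $y$ in $\bar yy\bar y$ gives $\alpha^k(\bar yy\bar y)=\|u(y)\|^2=\|u(y)\|^4$.
\end{proof}

The elements $(c^l_{1,q})^*c^l_{1,q}$, $l\in K$, are mutually orthogonal projections, so $\sum_l\|e^k_{q,l}\|^2\le1$. Hence at most one $e^k_{q,l}$ is nonzero. We call it $e_q^k$ and call its index $\eps_q(k)$; if there is none, $e_q^k=0$. We define $f_q^k$ and $\eta_q(k)$ in the same way, and write
\[
\ip{e_q^k}{e_r^k}_j=\ip{e^k_{q,j}}{e^k_{r,j}},\qquad \ip{f_q^k}{f_r^k}_j=\ip{f^k_{q,j}}{f^k_{r,j}}.
\]
Thus $u(1_q)$ is $e_q^k$ if that vector has bitype $(k_1,k_2)$, and is zero otherwise; likewise $u(2_q)$ is $f_q^k$ or zero.

\section{Words with three labels and proof of Theorem \ref{main}(1)}\label{sec:three}

The formulas in Theorem~\ref{main}(1) are the case $r=2$ of \eqref{eq:product}, and they determine the Gram matrices and the indices. It remains to verify (S1)--(S4). We evaluate five words in two ways, using \eqref{eq:merge}, trimming and \eqref{eq:product}. Passing to the mirror image exchanges $(e,\eps)$ with $(f,\eta)$, so each conclusion has a mirror version. We write $x\parallel y$ if $x$ and $y$ are nonzero and proportional.

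\begin{proof}[Proof of \textup{(S1)}]
Let $e_r^k\neq0$ and $l=\eps_r(k)$. Take the word $3\,2_r1_r1_q2_r3$, where $1<2<3$ have types $l,l,k$. Put $\lambda=\ip{e_r^k}{e_q^k}$ and $\lambda'=\ip{e_r^l}{e_q^l}_l$. Merging $2,3$ gives $\lambda$, and merging $1,2$ gives $\lambda'|\lambda|^2$. Since $|\lambda|,|\lambda'|\le1$, we get
\begin{equation}\label{eq:A}
\lambda=0,\qquad\text{or}\qquad |\lambda|=1\ \text{ and }\ \ip{e_r^l}{e_q^l}_l=\ip{e_r^k}{e_q^k}.
\end{equation}

Let $\mu=\ip{e_q^k}{f_r^k}\ne0$, so that both vectors have bitype $(k,k)$. Take the word $3\,2_q1_q3_r1_q2$ with all types $k$. Merging $1,2$ gives $\mu$, and merging $2,3$ gives $\mu|\mu|^2$. Hence $|\mu|=1$. With \eqref{eq:A} and its mirror version, this shows that any two of the vectors are orthogonal or proportional.

Let $e_q^k\ne0$ and $l=\eps_q(k)$. Take the word $3\,2\,1\,2\,1\,3$ with all faces $q$ and types $l,l,k$. Merging $1,2$ and merging $2,3$ give the two sides of
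\begin{equation}\label{eq:B}
\ip{e_q^l}{f_q^l}=|\ip{e_q^k}{f_q^k}|^2 .
\end{equation}
If $e_q^k\parallel f_q^k$, then $l=k$, and \eqref{eq:B} gives $e_q^k=f_q^k$.
\end{proof}

For faces $q,r$ and a type $j$, put $\Delta^k=\ip{f_q^k}{f_r^k}_j-\ip{e_q^k}{e_r^k}_j$.

\begin{lem}\label{lem:delta}
Let $b$ be a nonzero vector of the form $e_p^k$ or $f_p^k$, with bitype $(k_1,k_2)$. Let $I_e=1$ if $b\parallel e_q^k\parallel e_r^k$ and $I_e=0$ otherwise, and define $I_f$ likewise. Then
\begin{equation}\label{eq:C}
\Delta^k=I_e\,\Delta^{k_1}+I_f\,\Delta^{k_2}.
\end{equation}
\end{lem}

\begin{proof}
Take labels $t<v$ of types $k_1,k_2$ and a label $s$ of type $j$. Consider the word $v\,t_ps_qs_rt_p\,v$ if $b=e_p^k$, and the word $t\,v_ps_qs_rv_p\,t$ if $b=f_p^k$. Let $X_-,X_0,X_+$ be its highest coefficient when $s<t$, when $t<s<v$, and when $s>v$. Merging $t,v$ gives $X_-=\ip{e_q^k}{e_r^k}_j$ and $X_+=\ip{f_q^k}{f_r^k}_j$.

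Apply \eqref{eq:merge} to the pair $s,t$ in both of its orders. The term $\beta$ cancels in the difference. The subword is $t\,s_qs_r\,t$, and the merged word has coefficient $\ip{b}{e_q^k}\ip{e_q^k}{e_r^k}\ip{e_r^k}{b}=I_e$. Hence $X_0-X_-=I_e\Delta^{k_1}$. The pair $s,v$ gives $X_+-X_0=I_f\Delta^{k_2}$ in the same way.
\end{proof}

\begin{proof}[Proof of \textup{(S2)} and \textup{(S3)}]
We drop the superscript $k$. There is nothing to prove if the vectors span a space of dimension at most one. Otherwise, for each nonzero vector of the scheme there is another one, $b$, orthogonal to it.

Suppose that $e_q\parallel e_r$ and $f_q\perp f_r$. Then $I_f=0$ for every $b$, and for $b\perp e_q$ formula \eqref{eq:C} gives $\Delta^k=0$. This is false for $j=\eps_q(k)$. So $e_q\parallel e_r$ implies $f_q\parallel f_r$, and conversely by the mirror version. Taking $q=r$, we see that $e_q$ and $f_q$ vanish together.

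Suppose now that $e_q\parallel f_r$. If $f_q\parallel f_r$, then $L_q=L_r$ by the previous paragraph. So let $f_q\perp f_r$. Take the word $t\,v_rs_qv_rs_q\,t$, where $t$ is the smallest label and $t,s,v$ have types $k,\eta_q(k),k$. In \eqref{eq:merge} for the pair $s,v$, the merged word has coefficient zero because $f_q\perp f_r$. Hence the highest coefficient does not depend on the order of $s$ and $v$. For $t<s<v$, merging $t,s$ gives $|\ip{f_r}{e_q}|^2=1$. For $t<v<s$, merging $t,v$ gives $|\ip{f_q}{e_r}|^2$. Thus $f_q\parallel e_r$, and again $L_q=L_r$. This proves (S2).

If there are two classes, then for each $q$ there is a vector $b\perp L_q$. Now \eqref{eq:C} gives $\Delta^k=0$ for all $q,r,j$, which is (S3).
\end{proof}

\begin{proof}[Proof of \textup{(S4)}]
By symmetry let $l\neq k$ be the index $\eps$ of the class $C$. The vectors $e_q^k$, $q\in C$, are then nonzero, mutually proportional, and orthogonal to all $f_r^k$. By \eqref{eq:A}, the $e_q^l$, $q\in C$, have the same Gram matrix and the same index. For $q,r\in C$, formula \eqref{eq:C} with $b=e_q^k$ gives $\Delta^k=\Delta^l$ for every $j$. So the $f_q^l$ have the same Gram matrix and indices as the $f_q^k$. Finally $\ip{e_q^l}{f_q^l}=0$ by \eqref{eq:B}. As the $e_r^l$ are proportional, $\ip{e_r^l}{f_q^l}=0$ for all $q,r\in C$.
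\end{proof}

\section{Coarsest partitions and proof of Theorem \ref{main}(2)}\label{sec:unique}

Let $\odot$ and $\odot'$ have the same scheme. By Lemmas~\ref{lem:rules} and \ref{lem:product}, they have the same highest coefficients on all words with two labels. We show by induction on $n$ that they have the same coefficients on all words of length $n$ with labels $1<2$. Words with one label are covered by (R). Words whose first two letters have the same label are covered by trimming and the induction hypothesis.

So let the first two letters of $w$ have different labels. Suppose that $t^k(w,\pi)\ne t'^k(w,\pi)$, and choose such a $\pi$ with the fewest blocks. It has at least three blocks. By symmetry we may assume that at least two of them have label $1$. Let $B$ be the block containing the first letter with label $1$. Give $B$ the label $1''$ and give the other letters of label $1$ the label $1'$, where $1'<1''<2$. We evaluate the two threefold products on this new word in two ways. In both bracketings the inner product is evaluated only on shorter words, where $\odot$ and $\odot'$ agree.

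In the bracketing $\varphi_{1'}\odot(\varphi_{1''}\odot\varphi_2)$, the first two letters have the same outer label. So the outer coefficients agree as well, and the threefold products are equal on this word. The bracketing $(\varphi_{1'}\odot\varphi_{1''})\odot\varphi_2$ now gives
\[
\sum_\sigma\big(t^k(w,\sigma)-t'^k(w,\sigma)\big)\,\Psi_\sigma=0,
\]
where $\Psi_\sigma$ is the monomial of $\sigma$ evaluated at $\varphi_{1'}\odot\varphi_{1''}$ and $\varphi_2$. The monomial $\varphi_\pi$ occurs in $\Psi_\sigma$ only if each block of $\sigma$ is a union of blocks of $\pi$. Partitions with fewer blocks do not contribute, by the choice of $\pi$. If $\sigma$ has the same blocks as $\pi$, then $\Psi_\sigma=\varphi_\sigma$ by (R). Hence $t^k(w,\pi)=t'^k(w,\pi)$, a contradiction. \qed

\section{Trees and proof of Theorem \ref{main}(3)}\label{sec:trees}

Fix a scheme. We construct one Hilbert space model for each $k\in K$. Unless stated otherwise, all data refer to a fixed $k$.

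If there are at least two classes, then by (S3) the ratio $\delta_q/\gamma_q$ is constant on the left faces of a class $C$ of free kind, and constant on its right faces. In this case we rescale $c$ so that the first constant is $1$. We call the second constant $\theta_C$, and put $\theta_C=1$ if there is no right face.

\subsection*{The model}
To each class $C$ attach an associative operation $\cdot_C$, commutative if $C$ is of tensor kind. If there is no class, use one auxiliary commutative operation. For a set $S$ of \emph{atoms}, let $M(S)$ be freely generated by $S$ under these operations, with a common unit $\Omega$. Its elements are trees. Each element other than $\Omega$ is either an atom or, for exactly one $C$, a $C$-product of at least two elements, none of which is $\Omega$ or a $C$-product. For each $C$ the monoid $(M(S),\cdot_C)$ is free or free commutative, so every element has well-defined \emph{$C$-factors}.

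Let $I$ be a finite totally ordered set of labels, and let $S_i$, $i\in I$, be disjoint infinite sets. Put $M_i=M(S_i)$ and $M=M(\bigcup_iS_i)$. An element of $M_i\setminus\{\Omega\}$ is \emph{pure} with label $i$. An element lying in no $M_i$ is \emph{mixed}. Let $\C M$ be the pre-Hilbert space with orthonormal basis $M$.

Fix a label $i$ and a face $q$ in a class $C$; for a Boolean face use any one of the operations. Write $T\in M$ as $T=U\cdot_CR$, or as $T=R\cdot_CU$ if $q$ is a right face, where $U\in M_i$ has as many $C$-factors as possible. We call $R$ the \emph{rest} of $T$. The elements with a given rest span a copy of $\C M_i$, the \emph{fibre} over $R$. Each fibre gets a weight $\chi\in\T\cup\{0\}$ and, if $\chi\ne0$, a type $\tau\in K$. For $R=\Omega$ we put $(\chi,\tau)=(1,k)$. For $R\neq\Omega$ the rule is as follows.
\begin{enumerate}[(i)]
\item If $q$ is Boolean, then $\chi=0$.
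\item Let $C$ be of tensor kind. Then $\chi=0$ if $\gamma_q=0$ and $R$ contains an atom with label $>i$, or if $\delta_q=0$ and $R$ contains an atom with label $<i$. In the remaining cases $(\chi,\tau)$ is $(\gamma_q,\eps)$ if $\gamma_q\ne0$, and $(\delta_q,\eta)$ if $\gamma_q=0$.
\item Let $C$ be of free kind, and let $X$ be the $C$-factor of $R$ on the side of $U$. Then $(\chi,\tau)$ is $(\delta_q,\eta)$ if $X$ is pure with label $<i$, and $(\gamma_q,\eps)$ otherwise.
\end{enumerate}

Let $P=|\Omega\rangle\langle\Omega|$, $P^\perp=1-P$ and $u_\chi=P+\chi P^\perp$. The idea of conjugating by $u_\chi$ comes from \cite{GHU}. For a tuple $a=(a^l)_{l\in K}$ of adjointable operators on $\C M_i$, define $\iota_i^q(a)$ on $\C M$ fibrewise: it is $u_\chi a^\tau u_\chi^*$ if $\chi\neq0$, and zero if $\chi=0$. Each $\iota_i^q$ is a $*$-homomorphism.

Recall that the Boolean cumulants of a vector state are
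\[
B_r(a_1,\dots,a_r)=\ip{\Omega}{a_1P^\perp a_2P^\perp\cdots P^\perp a_r\Omega}.
\]
Expanding $P^\perp=1-P$ expresses them in terms of moments. Let $B_\pi$ be defined like $\varphi_\pi$, with Boolean cumulants in place of moments.

\begin{lem}\label{lem:paths}
There are constants $\omega^k(w,\pi)\in\T\cup\{0\}$, depending only on the scheme, such that
\begin{equation}\label{eq:paths}
\ip{\Omega}{\iota(a_1)\cdots\iota(a_n)\Omega}=\sum_\pi\omega^k(w,\pi)\,B_\pi,
\end{equation}
where $\iota(a_j)=\iota_i^q(a_j)$ if the $j$th letter of $w$ is $i_q$. If $\omega^k(w,\pi)\neq0$, then the faces of any block of type $l\ne k$ lie in a single conditional class having $l$ as an index.
\end{lem}

\begin{proof}
A \emph{shape} is a tree whose atoms are distinct labelled symbols, called \emph{slots}, subject to one condition. No product in the tree has two adjacent factors which are slots of the same label; in a commutative product any two factors count as adjacent. Every product in a shape then involves at least two labels. Substituting pure elements with the correct labels for the slots gives an element of $M$. We extend this substitution multilinearly to vectors orthogonal to $\Omega$.

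Under substitution, a $C$-factor of a shape which is a slot turns into one or more pure $C$-factors. Any other $C$-factor turns into a single mixed $C$-factor. So the decomposition into $U$ and $R$, the weight and the type can all be read from the shape. Either $U$ is the content of one slot, and we say that this slot is \emph{hit}, or $U=\Omega$.

If $\chi\neq0$, then $\iota_i^q(a)$ produces two terms.
\begin{itemize}
\item If no slot is hit, it either multiplies by $\ip{\Omega}{a^\tau\Omega}$, or \emph{creates} a slot with content $P^\perp a^\tau\Omega$ and multiplies by $\chi$.
\item If a slot with content $v$ is hit, it either replaces $v$ by $P^\perp a^\tau v$, or \emph{removes} the slot and multiplies by $\bar\chi\ip{\Omega}{a^\tau v}$.
\end{itemize}
In each case the result is again a shape. The moment is therefore a sum over paths of shapes from $\Omega$ to $\Omega$. A path defines a partition: each slot gives the block of the times at which it is created or hit, and each scalar step gives a singleton. The partition determines the path.

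It remains to check that a slot keeps its type. A type other than $k$ occurs only for a face in a conditional class $C$, with $R\neq\Omega$. Let $C$ be of free kind. All its faces are left, so all factors of a $C$-product except the last one are slots created by faces of $C$. The other classes cannot alter such a product. Hence these slots are hit only by faces of $C$, and always with the rest they had when they were created. No other slot is hit by a face of $C$ with $R\ne\Omega$.

If $C$ is of tensor kind, it is the only class. Slots are then created in monotone order of their labels, and only the most recent one can be hit with nonzero weight, so the same conclusion holds. Thus in both cases the slots created by $C$ form a stack. Each block therefore contributes a Boolean cumulant of a single type, and the lemma follows.
\end{proof}

\subsection*{The product}
For arbitrary faced algebras and functionals, define $\Phi_I^k(a_1\cdots a_n)$ to be the right side of \eqref{eq:paths}. It is a linear combination of the monomials $\varphi_\pi$. By the linear independence in Lemma~\ref{lem:coeff}, an identity between such combinations holds in general if it holds in operator models. In particular the definition is compatible with multiplication inside each face. We put $\varphi_1\odot\varphi_2=\Phi_{\{1,2\}}$. Axioms (U) and (R) are clear.

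For (P), note that $\Phi_I^k(x^*x)$ involves only finitely many moments of the states $\varphi_i^l$. Compress their GNS representations to finite-dimensional subspaces which reproduce these moments, and embed the subspaces in $\C M_i$, sending $\Omega$ to $\Omega$. Then $\Phi_I^k(x^*x)$ is the squared norm of a vector in $\C M$.

For atoms $v_1,v_2$ with labels $1<2$, the vectors \eqref{eq:ef} in the model are
\[
(\gamma_q\,v_1\cdot_Cv_2,\ \delta_q\,v_2\cdot_Cv_1)\qquad\text{or}\qquad(\gamma_q\,v_2\cdot_Cv_1,\ \delta_q\,v_1\cdot_Cv_2),
\]
the second form applying to right faces. They have the indices $\eps,\eta$, and they vanish for Boolean faces. So the product has the given scheme, and only (A) remains.

\subsection*{Associativity}
Split $I$ into intervals $J$, called \emph{groups}. It suffices to show, in operator models, that $\Phi_I^k$ is the $k$th component of the product of the tuples $\Phi_J$.

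Let $M_J=M(\bigcup_{i\in J}S_i)$, formed with the operations at $k$. For $a\in A_i^q$ with $i\in J$, and for $l\in K$, let $\tilde a^l$ be the operator on $\C M_J$ defined like $\iota_i^q(a)$, except that the fibre over $\Omega$ has type $l$. The vacuum moments of the $\tilde a^k$ are those of $\Phi_J^k$.

Let $l\ne k$ be an index of a conditional class $C$. We claim that the vacuum moments of the $\tilde a^l$, for faces in $C$, are those of $\Phi_J^l$. By (S4), the faces of $C$ lie in one class at $l$. This class has the same kind as $C$, and in the free case these faces lie on the same side. So in both models the shapes that occur are stacks. The bottom slot has type $l$. Every other slot has type $\eps$ or $\eta$ according as its label is smaller or larger than the label beneath it, and the same steps are forbidden. By (S4) again, the numbers $\gamma_q$ and $\delta_q$ at $l$ differ from those at $k$ by two factors independent of $q\in C$. These factors cancel between the creation and the removal of each slot. This proves the claim.

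Now apply the construction with the groups as labels to the tuples $\tilde a=(\tilde a^l)_l$. This gives operators $\iota'(a)$ on the same space $\C M$. By the claim and the last assertion of Lemma~\ref{lem:paths}, their vacuum moments are those of the $k$th component of the product of the $\Phi_J$.

We compare $\iota'(a)$ with $\iota(a)$ on the fibre over $R$. Decompose $R$ into a maximal part $R_J\in M_J$, on the side of $U$, and a remainder $R'$. If the outer weight at $R'$ is zero, then $\iota'(a)$ vanishes on the fibre. Otherwise it acts with the outer weight and type when $R_J=\Omega$. When $R_J\ne\Omega$ it acts with the inner weight and type at $R_J$, because the outer conjugation is trivial on vectors orthogonal to $\Omega$.

Since the groups are intervals, rules (i) and (ii) give the same result as for $\iota(a)$. So does rule (iii), with one exception: the factor $X$ is mixed, but lies in $M_{J'}$ for a group $J'<J$. There $\iota(a)$ uses $(\gamma_q,\eps)$ and $\iota'(a)$ uses $(\delta_q,\eta)$. A mixed $C$-factor exists only if there are at least two classes. In that case $\eps=\eta$, and $\delta_q/\gamma_q$ is $1$ for left faces and $\theta_C$ for right faces.

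We remove this discrepancy by a diagonal unitary. For a class $C$ of free kind, let $N_C(T)$ count the pairs of consecutive factors $X\cdot_CY$, in all the $C$-products occurring in $T$, such that $X$ is mixed and lies in some $M_{J'}$, and $Y$ is pure with label in a group $J>J'$. Put
\[
GT=\prod_C\theta_C^{N_C(T)}\,T .
\]
Attaching a pure element $U$ to $R$ on the left, or by a commutative operation, creates no such pair. Attaching it on the right by $\cdot_C$ creates one exactly in the exceptional case. Therefore $\iota'(a)=G\,\iota(a)\,G^*$ for every $a$. As $G\Omega=\Omega$, the vacuum moments agree. This proves (A) and completes the proof of Theorem~\ref{main}. \qed

\section{Special cases and proof of Theorem \ref{thm:cum}}\label{sec:cons}

\begin{proof}[Proof of Corollary \ref{cor:oneface}]
With one face, (S2) and (S3) are void. If $e^k=f^k\ne0$, the bitype is $(k,k)$ and the model gives the tensor product. Otherwise $e^k\perp f^k$, and we give a zero vector the index $0$. For two labels the shapes are then alternating stacks. The bottom slot has type $k$, the other slots of label $1$ have type $\eps$, and the other slots of label $2$ have type $\eta$. This is the usual construction of the conditionally free product \cite{BLS}. The stated constraint is (S4).

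For two states there are $25$ schemes without a conditional class. There are $6$ in which one state is conditionally free, monotone or antimonotone over the other. In the remaining $2$, both states use the pair $(1,2)$ or both use the pair $(2,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twofaces}]
With one state, (S4) is void. There is one scheme with two Boolean faces, and there are $8$ with exactly one. With two classes, each face is of tensor or free type by (S3), which gives $4$ more points. One class of tensor kind containing both faces allows three choices for each face and one relative phase, which gives $9$ circles. One class of free kind has its two faces on the same side or on opposite sides, with two relative phases in each case. This gives $2$ tori.

By Theorem~\ref{main}(2), an independence is symmetric exactly when its scheme is invariant under the exchange of $e$ and $f$. This leaves nine points and three circles. In the four schemes with two classes, each face is tensor or free and all inner products between different faces vanish. These are the basic coefficients of the four candidates of \cite{GV}, called there pure noncrossing, pure crossing, noncrossing-arbitrary and arbitrary-noncrossing.
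\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cum}]
By Theorem~\ref{main}, the independence is given by \eqref{eq:paths}. A Boolean cumulant is the corresponding moment plus products of moments of smaller blocks. Hence a highest coefficient is the constant $\omega^k$ of the partition with one block for each label, and it lies in $\T\cup\{0\}$.

If $\{1,\dots,j\}$ is a union of blocks, the corresponding path passes through $\Omega$ at that point. So $\alpha^k(\pi,\lambda)$ is the product of the coefficients of the irreducible components of $\pi$, taken with the induced orders. The orders induced by a uniformly random $\lambda$ are independent and uniform, so $\sum_\lambda\alpha^k(\pi,\lambda)/|\pi|!$ factorizes in the same way. Thus \eqref{eq:mc} expresses the moment as a sum, over interval partitions, of products of the sums in the theorem. This relation characterizes the Boolean cumulants.
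\end{proof}

\begin{rem}
Positivity and associativity were both used in an essential way. Theorem~\ref{main} says nothing about products lacking either property, or about operator-valued independence.
\end{rem}

\begin{thebibliography}{AHLV15}

\bibitem[AHLV15]{AHLV} O.~Arizmendi, T.~Hasebe, F.~Lehner and C.~Vargas, \emph{Relations between cumulants in noncommutative probability}, Adv. Math. \textbf{282} (2015), 56--92.

\bibitem[BN08]{BN} S.~T. Belinschi and A.~Nica, \emph{$\eta$-series and a Boolean Bercovici--Pata bijection for bounded $k$-tuples}, Adv. Math. \textbf{217} (2008), 1--41.

\bibitem[BGS02]{BS} A.~Ben Ghorbal and M.~Sch\"urmann, \emph{Non-commutative notions of stochastic independence}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 531--561.

\bibitem[BLS96]{BLS} M.~Bo\.zejko, M.~Leinert and R.~Speicher, \emph{Convolution and limit theorems for conditionally free random variables}, Pacific J. Math. \textbf{175} (1996), 357--388.

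\bibitem[GHU23]{GHU} M.~Gerhold, T.~Hasebe and M.~Ulrich, \emph{Towards a classification of multi-faced independence: a representation-theoretic approach}, J. Funct. Anal. \textbf{285} (2023), 109907.

\bibitem[GV24]{GV} M.~Gerhold and P.~Var\v{s}o, \emph{Towards a classification of multi-faced independences: a combinatorial approach}, Algebr. Comb. \textbf{7} (2024), 679--711.

\bibitem[Has10]{Ha10} T.~Hasebe, \emph{A three-state independence in non-commutative probability}, arXiv:1009.1505.

\bibitem[Has11]{Ha11} T.~Hasebe, \emph{Conditionally monotone independence I: Independence, additive convolutions and related convolutions}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{14} (2011), 465--516.

\bibitem[HS11]{HS} T.~Hasebe and H.~Saigo, \emph{Joint cumulants for natural independence}, Electron. Commun. Probab. \textbf{16} (2011), 491--506.

\bibitem[Leh02]{Le} F.~Lehner, \emph{Free cumulants and enumeration of connected partitions}, European J. Combin. \textbf{23} (2002), 1025--1031.

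\bibitem[Liu19]{Liu} W.~Liu, \emph{Free-Boolean independence for pairs of algebras}, J. Funct. Anal. \textbf{277} (2019), 994--1028.

\bibitem[MS17]{MS} S.~Manzel and M.~Sch\"urmann, \emph{Non-commutative stochastic independence and cumulants}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{20} (2017), 1750010.

\bibitem[Mur03]{Mu03} N.~Muraki, \emph{The five independences as natural products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{6} (2003), 337--371.

\bibitem[Mur13]{Mu13} N.~Muraki, \emph{A simple proof of the classification theorem for positive natural products}, Probab. Math. Statist. \textbf{33} (2013), 315--326.

\bibitem[Spe97]{Sp} R.~Speicher, \emph{On universal products}, Free probability theory (Waterloo, ON, 1995), Fields Inst. Commun., vol.~12, Amer. Math. Soc., 1997, pp.~257--266.

\bibitem[Voi14]{Vo} D.~Voiculescu, \emph{Free probability for pairs of faces I}, Comm. Math. Phys. \textbf{332} (2014), 955--980.

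\end{thebibliography}

\end{document}
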